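# A short proof that slope gap distributions of Veech surfaces have finitely many non-analytic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumanduri, Sanchez and Wang proved that the slope gap distribution of a Veech surface has finitely many points of non-analyticity. We give a short proof. Ptolemy's identity shows that two saddle connections with consecutive slopes have determinant at most $A^2/\delta$, where $A$ is the area of the surface and $\delta$ is the least positive determinant of two holonomy vectors. So there are only finitely many such pairs up to the Veech group, and each contributes one convex polygon to the distribution. The resulting formula also gives the exact form of the tail and places the non-analytic points, after rescaling, in the trace field.

## 1. Introduction

Let $X$ be a Veech surface, that is, a compact translation surface whose Veech group $\Gamma$ is a lattice in $G=\mathrm{SL}_2(\mathbb R)$. (On a torus, mark one point and treat it as a singularity.) Let
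$$\sigma_0<\sigma_1<\dots<\sigma_{N(R)-1}$$
be the slopes in $[0,1]$ of the saddle connections whose holonomy vector has first coordinate in $(0,R]$. The *slope gap distribution* of $X$ is the probability density $f$ such that, for every interval $J$,
$$\lim_{R\to\infty}\frac{\#\{i:\ R^2(\sigma_i-\sigma_{i-1})\in J\}}{N(R)}=\int_J f(t)\,dt .$$

### Previous results

For the square torus, $f$ is Hall's distribution of Farey gaps [Ha, BCZ, ACh]. Athreya and Chaika [AC] showed that Veech surfaces have no small gaps, and with Lelièvre [ACL] they computed $f$ for the golden L. Uyanik and Work [UW] described $f$ for every Veech surface as the return-time distribution of a Poincaré section for the horocycle flow, and showed that it is piecewise analytic. A gap in their existence argument was repaired in [OSW].

Kumanduri, Sanchez and Wang [KSW] proved that **$f$ has finitely many points of non-analyticity**. They deduced that $\int_t^\infty f$ lies between two positive multiples of $t^{-2}$ for large $t$.

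Their proof starts from the section of [UW] and chooses an adapted triangular chart at each cusp. It then shows by compactness that finitely many "winning" vectors determine the return time. This takes seven lemmas in the arXiv version, with separate arguments for the interior, a vertex and the edges of the triangle. The edge $a=1$ is the hardest case. Later work [OSW, A+, FS] uses or quotes this result, and I know of no other proof.

### What is new

We give a new proof of the theorem of [KSW], including the existence of $f$, in the following form.

**Theorem.** *For every Veech surface there are finitely many numbers $D_j>0$ and convex polygons $P_j\subset(0,1]^2$ such that the slope gap distribution exists and is the continuous function*
$$f(t)=\frac1{Zt^2}\sum_j L_j\!\left(\frac{D_j}{t}\right),\qquad L_j(z)=\int_{\{a\,:\,(a,z/a)\in P_j\}}\frac{da}{a},\qquad Z=\sum_j\frac{\operatorname{area}(P_j)}{D_j}. \tag{1}$$
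*This function is real analytic outside a finite set.*

The main new step is the determinant bound in Proposition 3. Together with Proposition 4, it replaces the whole compactness argument of [KSW], and each of the two takes a few lines. We need no Poincaré section, no adapted chart, and no case distinction on boundary points or on whether $-I\in\Gamma$. No result of [KSW] or [UW] is assumed.

Sections 2–4 contain the complete proof. Section 5 sharpens the tail estimate of [KSW] and answers their question about the location of the non-analytic points.

### Notation and standard inputs

Any bounded subset of the plane contains only finitely many holonomy vectors of saddle connections. On each ray from the origin that contains one, keep only the shortest, and call the resulting set $\Lambda=\Lambda(X)$. This does not change the slopes $\sigma_i$. We have $\Lambda(gX)=g\Lambda$ for $g\in G$, so $\Lambda$ is $\Gamma$-invariant.

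Write $x(v)$ for the first coordinate of $v$, $\operatorname{sl}(v)$ for its slope, and $[v,w]=\det(v,w)$. If $x(v),x(w)>0$, then
$$\operatorname{sl}(w)-\operatorname{sl}(v)=\frac{[v,w]}{x(v)\,x(w)}. \tag{2}$$

We use two classical facts, both of which also underlie the earlier proof.

**(V)** (Veech [Ve]; see also [HS].) Every saddle connection direction of $X$ is fixed by a parabolic element of $\Gamma$. Squaring that element, we see that every $v\in\Lambda$ is fixed by a nontrivial unipotent element of $\Gamma$. Since a lattice has finitely many cusps, $\Lambda$ is a finite union of $\Gamma$-orbits.

**(E)** (Equidistribution of expanding horocycle arcs, a consequence of mixing [KM, Proposition 2.2.1].) Let $\mu$ be the invariant probability measure on $G/\Gamma$, and put
$$d_R=\begin{pmatrix}1/R&0\\0&R\end{pmatrix},\qquad h_u=\begin{pmatrix}1&0\\-u&1\end{pmatrix}.$$
Then for every $\Psi\in C_c(G/\Gamma)$,
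$$\lim_{R\to\infty}\int_0^1\Psi(d_Rh_u\Gamma)\,du=\int\Psi\,d\mu .$$
By the portmanteau theorem, the same holds for every bounded Borel function $\Psi$ that is continuous almost everywhere.

Fact (E) is used only to show that the limit defining $f$ exists and to identify it. It plays no part in the finiteness argument.

## 2. Finitely many pairs, and a polygon for each

We begin with two standard lemmas. The first is the easy direction of the "no small triangles" property [Vo, SW].

**Lemma 1.** *For every $C$, the pairs $(v,w)\in\Lambda^2$ with $0<[v,w]\le C$ form finitely many $\Gamma$-orbits.*

*Proof.* By (V), we may assume that $v$ is one of finitely many vectors, and that $\Gamma$ contains a map $w\mapsto w+\kappa[v,w]v$ with $\kappa\ne0$. The vector $w$ lies within distance $C/|v|$ of the line $\mathbb Rv$. Powers of the map move $w$ parallel to this line, in equal nonzero steps of length at most $|\kappa|C|v|$. So some power moves $w$ into a bounded set depending only on $v$ and $C$. That set contains finitely many points of $\Lambda$. ∎

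In particular, every nonempty set of positive determinants $[v,w]$, with $v,w\in\Lambda$, has a least element. Let $\delta>0$ be the least of all the positive determinants, and let $A$ be the area of $X$. Neither changes when $X$ is replaced by $gX$.

The second lemma uses the usual construction of a triangle on a saddle connection. The same construction appears in [KSW, Lemma 1], but here we keep track of the area.

**Lemma 2.** *Let $Y$ be a translation surface of area $A$, and let $v\in\Lambda(Y)$ have $x(v)>0$. Then there are $p,q\in\Lambda(Y)$ with*
$$x(p),\,x(q)\in(0,x(v)],\qquad 0<[v,p]\le A,\qquad 0<[q,v]\le A .$$

*Proof.* Let $I$ be a saddle connection with holonomy $v$, without its endpoints, and flow it vertically upward. Finitely many downward rays leave the singularities, and each crosses $I$ finitely often in bounded time. So there is a first time $T_1\in(0,\infty]$ at which a point of $I$ hits a singularity.

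For $t<T_1$, the image $I_t$ is an open segment without singularities, parallel to $I$ and of the same length. Since $I$ ends at singularities, $I_t$ either equals $I$ or is disjoint from it. Let $T$ be the first $t\in(0,T_1)$ with $I_t=I$, and put $T=T_1$ if there is none. The segments $I_t$ for $0\le t<T$ are pairwise disjoint, so $T\,x(v)\le A$.

These segments sweep out a parallelogram spanned by $v$ and $(0,T)$ with no singularity inside. Its top side contains a singularity at a point $p=\lambda v+(0,T)$ with $0<\lambda\le1$. Indeed, there is one in the interior of that side if $T=T_1$, and one at its right end otherwise. The segment from $0$ to $p$ is a saddle connection, with $x(p)=\lambda x(v)$ and $[v,p]=T\,x(v)$. Replacing $p$ by the shortest holonomy vector on its ray preserves the required inequalities.

Flowing downward gives $q$ in the same way. ∎

Let $V=(0,1]\times\mathbb R$. For $g\in G$, let $S(g)$ be the set of slopes of the vectors in $g\Lambda\cap V$. Each slope comes from exactly one vector, and by (2) distinct slopes differ by at least $\delta$.

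Say that $v,w\in\Lambda$ are *neighbours at $g$* if $gv,gw\in V$ and $\operatorname{sl}(gv)<\operatorname{sl}(gw)$ are consecutive elements of $S(g)$. Call $(v,w)$ a *neighbour pair* if this holds for some $g$. The set of neighbour pairs is $\Gamma$-invariant. It is nonempty, because by Lemma 2 every element of $S(g)$ has a successor.

**Proposition 3.** *Every neighbour pair satisfies $[v,w]\le A^2/\delta$. Hence there are finitely many $\Gamma$-orbits of neighbour pairs.*

*Proof.* Replacing $X$ by $gX$, we may assume that $g$ is the identity. Lemma 2, applied to $v$ and to $w$, gives $p,q\in\Lambda\cap V$ with $0<[v,p]\le A$ and $0<[q,w]\le A$. Thus $\operatorname{sl}(p)>\operatorname{sl}(v)$ and $\operatorname{sl}(q)<\operatorname{sl}(w)$. Since $v$ and $w$ are neighbours,
$$\operatorname{sl}(q)\le \operatorname{sl}(v)<\operatorname{sl}(w)\le \operatorname{sl}(p).$$
So $[q,v]\ge0$, $[w,p]\ge0$ and $[q,p]\ge\delta$. The Ptolemy (Plücker) identity, valid for any four vectors in the plane, now gives
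$$A^2\ \ge\ [q,w]\,[v,p]\ =\ [q,v]\,[w,p]+[q,p]\,[v,w]\ \ge\ \delta\,[v,w].$$
The second assertion follows from Lemma 1. ∎

For the square torus $A=\delta=1$, and we recover the fact that consecutive Farey fractions have determinant $1$.

Next we determine where a given pair are neighbours. For $v,w\in\Lambda$ with $D=[v,w]>0$, put
$$E=\{(r,s)\in(0,\infty)^2:\ rv+sw\in\Lambda\},$$
$$P(v,w)=\{(a,b)\in(0,1]^2:\ ra+sb>1\text{ for all }(r,s)\in E\}.$$
The set $P(v,w)$ depends only on the $\Gamma$-orbit of $(v,w)$.

**Proposition 4.** *The vectors $v,w$ are neighbours at $g$ if and only if $(x(gv),x(gw))\in P(v,w)$. Moreover, $E$ can be replaced by a finite subset $F$ in the definition of $P(v,w)$.*

*Proof.* Suppose that $a=x(gv)$ and $b=x(gw)$ lie in $(0,1]$. The vectors of $g\Lambda$ in the right half-plane with slope strictly between $\operatorname{sl}(gv)$ and $\operatorname{sl}(gw)$ are the vectors $g(rv+sw)$ with $(r,s)\in E$. Such a vector lies outside $V$ exactly when $ra+sb>1$. This proves the first claim.

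For the second, we may assume $E\neq\emptyset$. If $u=rv+sw$, then $r=[u,w]/D$ and $s=[v,u]/D$. By Lemma 1, $E$ therefore has a point $(r_1,s_1)$ with least $r$ and a point $(r_2,s_2)$ with least $s$. The inequality for $(r,s)\in E$ follows from the one for $(r_1,s_1)$ if $s\ge s_1$, and from the one for $(r_2,s_2)$ if $r\ge r_2$. Let $F$ consist of these two points and the finitely many points of $E$ in the bounded box $(0,r_2)\times(0,s_1)$. ∎

The last step is the argument of Dickson's lemma in two variables.

Choose representatives $(v_j,w_j)$ of the finitely many orbits of neighbour pairs, and set
$$D_j=[v_j,w_j],\qquad P_j=P(v_j,w_j).$$
Each $P_j$ is a convex polygon, with part of its boundary removed. It is nonempty and relatively open in $(0,1]^2$, so it has positive area.

These polygons generalise the Farey triangle of [BCZ, ACh] and its analogues for Hecke groups [Ta]. Rudnick and Zhang [RZ] use a similar sorting of gaps by orbits of adjacent pairs for circle packings.

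## 3. Proof of formula (1)

We use the familiar device of looking at the gap that contains a random point (compare [EM, AC]). Let
$$\tau(g)=\inf\{\sigma'-\sigma:\ \sigma,\sigma'\in S(g),\ \sigma\le0<\sigma'\}\in[\delta,\infty]$$
be the length of the gap of $S(g)$ containing $0$. Fix a bounded continuous function $\phi$ on $[0,\infty)$. Put $\Psi=\phi(\tau)/\tau$, with $\Psi=0$ where $\tau=\infty$. This is a bounded Borel function on $G/\Gamma$.

**Continuity almost everywhere.** For almost every $g$, no vector of $g\Lambda$ lies on the lines $x=0$, $x=1$ or $y=0$. Fix such a $g$, and fix $M>0$. The vectors of $V$ with slope in $[-M,M]$ form a bounded set. So near $g$, the function $\min(\tau,M)$ is determined by finitely many elements of $\Lambda$. None of their images crosses the three lines under a small change of $g$. Hence $\min(\tau,M)$ is continuous at $g$ for every $M$, and therefore so is $\Psi$.

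**The horocycle average.** A vector $d_Rh_uv$ lies in $V$ exactly when $0<x(v)\le R$, and its slope is then $R^2(\operatorname{sl}(v)-u)$. Hence $\tau(d_Rh_u)=R^2(\sigma_i-\sigma_{i-1})$ for $u\in[\sigma_{i-1},\sigma_i)$, and
$$\int_0^1\Psi(d_Rh_u\Gamma)\,du=\frac1{R^2}\sum_{i=1}^{N(R)-1}\phi\big(R^2(\sigma_i-\sigma_{i-1})\big)+O(R^{-2}). \tag{3}$$
The error comes from the at most two remaining subintervals of $[0,1]$. On such an interval of length $\ell$ we have $\tau\ge R^2\ell$, so it contributes at most $R^{-2}\|\phi\|_\infty$.

**The space average.** If $\tau(g)<\infty$, the gap containing $0$ is bounded by a unique neighbour pair. This pair equals $(\gamma v_j,\gamma w_j)$ for a unique $j$, and $\gamma\in\Gamma$ is also unique because $v_j,w_j$ is a basis of $\mathbb R^2$. Write
$$a=x(gv_j),\qquad b=x(gw_j),\qquad \sigma=\operatorname{sl}(gv_j).$$
By Proposition 4 and (2), every coset with $\tau<\infty$ has exactly one representative in the disjoint union of the sets
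$$B_j=\{g\in G:\ (a,b)\in P_j,\ \ -D_j/(ab)<\sigma\le0\}.$$
On $B_j$ we have $\tau=D_j/(ab)$.

In matrix entries, Haar measure on $G$ is $dg_{11}\,dg_{12}\,dg_{21}/|g_{11}|$. Multiplying $g$ on the right by the element of $G$ with columns $v_j$ and $w_j/D_j$ turns these three entries into $a$, $b/D_j$ and $a\sigma$. So on $B_j$ Haar measure is $D_j^{-1}\,da\,db\,d\sigma$. Integrating over $\sigma$ cancels the factor $1/\tau$, and we get
$$\int\Psi\,d\mu=c\sum_j\frac1{D_j}\iint_{P_j}\phi\!\left(\frac{D_j}{ab}\right)da\,db=c\int_0^\infty\frac{\phi(t)}{t^2}\sum_jL_j\!\left(\frac{D_j}{t}\right)dt. \tag{4}$$
Here $c>0$ is the reciprocal of the covolume of $\Gamma$, and the second equality is the substitution $b=D_j/(at)$.

By (E), the expression (3) converges to (4). Taking $\phi=1$ gives $N(R)/R^2\to cZ>0$. Dividing by this, we find that the empirical distribution of the gaps converges weakly to $f(t)\,dt$, with $f$ as in (1). The limit has no atoms, so convergence holds on every interval $J$. ∎

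## 4. Analyticity

Fix $j$ and drop it from the notation. Let $F$ be the finite set from Proposition 4. For $z>0$, the point $(a,z/a)$ lies in $P$ exactly when $z\le a\le1$ and $ra^2-a+sz>0$ for all $(r,s)\in F$. So $L(z)$ is the integral of $da/a$ over
$$[z,1]\ \setminus\bigcup_{(r,s)\in F}[a^-_{r,s},\,a^+_{r,s}],\qquad a^\pm_{r,s}=\frac{1\pm\sqrt{1-4rsz}}{2r}. \tag{5}$$
Intervals with non-real endpoints are omitted, and $[z,1]$ is empty for $z>1$. By dominated convergence, $L$ is continuous on $(0,\infty)$.

The endpoints $1$, $z$ and $a^\pm_{r,s}$ are the first coordinates of the points where the hyperbola $ab=z$ meets the finitely many distinct lines
$$a=1,\qquad b=1,\qquad ra+sb=1\quad\big((r,s)\in F\big).$$
Call $z>0$ *exceptional* if either

- $z=1/(4rs)$ for some $(r,s)\in F$, or
- $z=ab$ for a point $(a,b)$ where two of these lines meet.

There are finitely many exceptional values. On an interval containing none of them, each endpoint is either non-real throughout, or real and analytic throughout. No two real endpoints coincide there, so their order is constant. Thus $L$ is a fixed signed sum of logarithms of positive analytic functions on that interval, and so is analytic.

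By (1), $f$ vanishes near $0$ and is analytic except possibly at the finitely many points $D_j/z$ with $z$ exceptional for $P_j$. This completes the proof of the Theorem. ∎

**Example.** The square torus has one orbit of neighbour pairs, with $D=1$, $F=\{(1,1)\}$ and $Z=1/2$. The exceptional values are $1$ and $1/4$. Put
$$H(y)=\log\frac{2}{1+\sqrt{1-4y}}.$$
Then (1) gives $f(t)=0$ for $t\le1$, $f(t)=2t^{-2}\log t$ for $1\le t\le4$, and $f(t)=4t^{-2}H(1/t)$ for $t\ge4$. This is Hall's distribution.

## 5. Consequences

Nothing in this section is needed for the Theorem. The first corollary sharpens the second theorem of [KSW].

**Corollary 5.** *There are $m\ge1$ and $c_1,\dots,c_m>0$ such that, for all large $t$,*
$$f(t)=\frac1{Zt^2}\sum_{k=1}^mH(c_k/t).$$
*In particular,*
$$\int_t^\infty f=\frac{c_1+\dots+c_m}{2Z}\,t^{-2}+O(t^{-3}).$$

*Proof.* Fix a pair $(v,w)=(v_j,w_j)$. As in Proposition 4, let $r_1$ and $s_2$ be the least values of $r$ and $s$ on $E$. Both are attained in $F$. Apply Lemma 2 to $gX$, where $gv=(1,0)$ and $gw=(0,D)$. The vector $p$ it provides shows that $r_1\le1$. Taking instead $gw=(1,0)$ and $gv=(0,-D)$, the vector $q$ associated with $gw$ shows that $s_2\le1$.

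For small $z$, every interval removed in (5) contains $\sqrt z$. So the set (5) is the union of two possibly empty pieces,
$$[z,\ \min a^-_{r,s})\qquad\text{and}\qquad(\max a^+_{r,s},\ 1].$$
As $z\to0$ we have $a^+_{r,s}\to1/r$. If $r_1<1$, the second piece is therefore empty for small $z$. If $r_1=1$, it contributes exactly $H(sz)$ to $L(z)$ for small $z$, where $s$ is least with $(1,s)\in F$. By the symmetry $a\leftrightarrow b$, the first piece is empty if $s_2<1$, and contributes a term $H(rz)$ if $s_2=1$. Substituting in (1) gives the stated form of $f$, with some $m\ge0$.

Suppose $m=0$. Then $s_2<1$ for every $j$, and the inequality $r_2a>1-s_2$ bounds $a$ away from $0$ on every $P_j$. But for any $v\in\Lambda$ we can choose $g$ with $x(gv)$ positive and arbitrarily small. The slope $\operatorname{sl}(gv)$ has a successor in $S(g)$, so $x(gv)$ is the first coordinate of a point of some $P_j$. This is a contradiction, so $m\ge1$.

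The last assertion follows from $H(y)=y+O(y^2)$. ∎

In the third question of their final section, Kumanduri, Sanchez and Wang observe that in known examples the non-analytic points lie, after rescaling, in the trace field $K=\mathbb Q(\operatorname{tr}\gamma:\gamma\in\Gamma)$. They conjecture that in general these points lie in quadratic extensions of $K$. No extension is needed.

**Corollary 6.** *Every point of non-analyticity of $f$ lies in $\delta K$.*

*Proof.* We use the theorem of Kenyon and Smillie [KS, Appendix]: if $\Gamma$ contains a hyperbolic element, as every lattice does, then the absolute periods of $X$ span a two-dimensional $K$-vector space $W\subset\mathbb R^2$.

This space also contains $\Lambda$. To see this, take an affine automorphism with hyperbolic derivative $\gamma$, and pass to a power so that it fixes every singularity. For $v\in\Lambda$, the vector $(\gamma-I)v$ is then an absolute period. Since $\gamma-I$ is invertible and maps $W$ onto $W$, we get $v\in W$.

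Hence all determinants of vectors of $\Lambda$ lie in $\delta K$. So $D_j\in\delta K$, and each $F$ lies in $K^2$, since its coordinates are ratios of determinants. The exceptional values $z$ of Section 4 therefore lie in $K$, and $D_j/z\in\delta K$. ∎

**Remark.** Proposition 3 also gives the "finitely many winners" statement of [KSW], with an explicit bound. In their normalisation $(1,0)\in\Lambda$, and $(x_0,y_0)$ is a holonomy vector of least positive height with $x_0>0$. Their chart consists of the matrices
$$g=\begin{pmatrix}a&\beta\\0&1/a\end{pmatrix},\qquad 0<a\le1,\qquad \frac{1-x_0a}{y_0}-na\le\beta\le\frac{1-x_0a}{y_0},$$
for a constant $n>0$. The winner at $g$ is the vector $w=(\xi,\eta)$ such that $(1,0)$ and $w$ are neighbours at $g$.

Proposition 3 gives $y_0\le\eta\le A^2/\delta$. The condition $a\xi+\beta\eta\le1$ then gives $\xi/\eta\le x_0/y_0+n$. Finally, $\xi>0$. For $\beta\le0$ this follows from $a\xi+\beta\eta>0$. For $\beta>0$ we have $g(x_0,y_0)\in V$, which forces $\xi/\eta\ge x_0/y_0$. So all winners lie in an explicit bounded region.
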